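\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\begin{frontmatter}

\title{Frozen Corners in Random Rhombus Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniformly random rhombus tiling of a large hexagon is frozen near the corners: macroscopic regions are covered by translates of a single tile.
Such regions have been predicted for centrally symmetric polygons with any number $n$ of edge directions, but the dimer methods which handle $n=3$ do not apply to $n=4$ (octagonal tilings), $n=5$ (decagonal tilings) or beyond.
We prove that they exist for every $n$.
If all the sides have length at least $N$, then with high probability any $n-1$ consecutive corners include one which is frozen up to a distance proportional to $N$.
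The number $n-1$ is optimal in this generality.
At least three corners are thus frozen, and we obtain four for octagons and decagons with comparable sides.
The proof combines a planarity argument on pseudolines with local counting estimates, and uses no exact enumeration.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Random rhombus tilings are a standard model for quasicrystals stabilized by entropy \cite{henley}.
Their main parameter is the number $n$ of edge directions.
The case $n=3$ is a dimer model, while quasicrystalline symmetries call for $n=4$, $n=5$ or more.
These tilings are often studied in a {\em zonogon}, that is, a centrally symmetric convex $2n$-gon, where they also encode pseudoline arrangements and commutation classes of reduced words \cite{elnitsky}.

In dimer models, a fixed boundary has a macroscopic effect known as the {\em arctic phenomenon}.
A typical domino tiling of an Aztec diamond is periodic, or {\em frozen}, outside the inscribed circle \cite{jps}.
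The same holds for rhombus tilings of a hexagon \cite{clp,johansson}, and there is now a general theory of such limit shapes \cite{ckp,ko}.
This theory rests on determinantal formulas and on the monotonicity of a scalar height function.

For $n\geq 4$, the height function takes vector values and no exact solution is known.
The tilings of an octagon are counted by a sum of exponentially many products of determinants \cite{dmb2}, and their entropy has been estimated numerically \cite{dmb1,hw}.
Widom, Destainville, Mosseri and Bailly \cite[Section~II]{wdmb} describe the expected picture for all $n$: the number of edge directions which are locally present decreases from the center outwards, down to crystalline domains made of a single type of tile.
To our knowledge, the existence of such a domain of macroscopic size in a typical tiling has not been proven for any $n\geq 4$.

This paper proves it for every $n$ and for all side lengths.
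The first step is deterministic: every tiling has corners at which a long and thin region is crossed by few pseudolines.
This is akin to the classical fact that a rhombus tiling of a zonogon has at least three tiles with two edges on the boundary (see \cite{tenner}).
The second step is probabilistic: most of these pseudolines stay away from the corner, and their number can then be halved again and again until none is left.
We do not show that {\em all} the corners of a regular zonogon are frozen, nor do we determine the shape of the frozen regions.

Sections~\ref{sec:tilings} and~\ref{sec:corners} give the definitions.
Theorem~\ref{th:main} is stated and proven in Section~\ref{sec:freezing}.

\section{Tilings, pseudolines and wiring diagrams}
\label{sec:tilings}

Let $n\geq 3$, let $\vec v_1,\ldots,\vec v_n$ be unit vectors with increasing arguments in $[0,\pi)$, and let $a_1,\ldots,a_n$ be positive integers.
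Set $\vec v_{i+n}=-\vec v_i$ and $a_{i+n}=a_i$.
The {\em zonogon} $(a_1,\ldots,a_n)$ is the convex polygon whose sides $S_i$, in counterclockwise order, are given by the vectors $a_i\vec v_i$.
Sides are indexed by integers, with $S_{i+2n}=S_i$, and {\em corner $i$} is the common point of $S_i$ and $S_{i+1}$.
A {\em tiling} is an edge-to-edge tiling of this polygon by rhombi spanned by two of the $\vec v_i$'s.
We write $\PP$ for the uniform distribution on tilings.

Joining the midpoints of opposite edges in every tile yields the {\em de Bruijn lines} of the tiling \cite{debruijn}, here simply called {\em lines}.
The {\em bundle} $i$ consists of the $a_i$ lines which join $S_i$ to $S_{i+n}$.
It is classical \cite{kenyon,elnitsky,dmb1} that this gives a bijection between tilings and arrangements of such curves, up to isotopy, in which
\begin{enumerate}
\item two lines of the same bundle are disjoint;
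\item two lines of different bundles cross exactly once;
\item no three lines meet.
\end{enumerate}
A line which starts from $S_i$ meets the lines of bundle $j$, for $i<j<i+n$, in the counterclockwise order of their ends on $S_j$.

Consider arcs in a disc which all go from one part of its boundary to the complementary part, and which pairwise cross at most once.
They can be drawn as a {\em wiring diagram}.
For $w$ wires, this is a word in the adjacent transpositions $\sigma_1,\ldots,\sigma_{w-1}$, taken up to the commutation of $\sigma_g$ and $\sigma_{g'}$ for $|g-g'|\geq 2$.
A {\em sliced diagram} is a sequence of wiring diagrams on the same wires, called its {\em slices}.

\begin{lemma}\label{lem:count}
There are at most $4^K\binom{wh+K}{K}$ sliced diagrams with $w$ wires, $h$ slices and at most $K$ crossings in all.
\end{lemma}

\begin{proof}
The numbers of occurrences of each letter in each slice can be chosen in at most $\binom{wh+K}{K}$ ways.
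A commutation class is determined by the way $\sigma_g$ and $\sigma_{g+1}$ are interleaved, for each $g$.
These interleavings take at most two bits per crossing.
\end{proof}

\section{Frozen and open corners}
\label{sec:corners}

\begin{definition}
A corner is {\em $d$-frozen} if the parallelogram with sides of length $\lfloor d\rfloor$ which fits in this corner is tiled by translates of a single rhombus.
\end{definition}

We study a corner in the grid formed by two bundles, as in \cite{elnitsky,dmb2}.
Let $V_1,\ldots,V_a$ and $H_1,\ldots,H_b$ be the two bundles which end on the sides containing the corner, both numbered from the corner.
We picture them as vertical and horizontal lines, with the corner at the lower left.
They divide the zonogon into {\em cells} $(x,y)\in[0,a]\times[0,b]$, where $x$ and $y$ count the vertical and horizontal lines which separate the cell from the corner.

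The lines of the other $n-2$ bundles are called {\em transversals}.
The cells visited by a transversal form a lattice path from $(a,0)$ to $(0,b)$, made of {\em left} steps $(-1,0)$ and {\em up} steps $(0,1)$.
We denote by $\nu(\Omega)$ the number of transversals which visit a set $\Omega$ of cells.
For an integer $d$, the corner is $d$-frozen as soon as $\nu([0,d-1]^2)=0$.

A {\em box} is a rectangle of cells which contains neither $(a,0)$ nor $(0,b)$.
A transversal meets a box in at most one arc, entering through the bottom or right side and leaving through the left or top side.
Fix the arrangement outside a box, including the order of the crossings along its boundary.
A {\em filling} is an arrangement of arcs in the box with the prescribed ends, any two of which cross at most once.
Whether two such arcs cross depends only on their ends, so every filling yields a tiling.
Hence, {\em conditionally on the outside of a box, its filling is uniform}.

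We now single out some corners of a given tiling.
Fix integers $1\leq k<\ell$ such that $2\ell\leq a_i$ for all $i$.
Let $L_j$ be the $k$-th line met along $S_j$ in counterclockwise order.
Let $M_i^-$ and $M_i^+$ be the $\ell$-th lines along $S_i$, counted from corner $i-1$ and from corner $i$ respectively.
Follow $M_i^\pm$ from $S_i$, and let $g_i^\pm$ be the index of the first line that it meets among
$$
L_{i+1},\ L_{i+2},\ \ldots,\ L_{i+n-1}.
$$
Thus $g_i^\pm$ is the first bundle of which $M_i^\pm$ has crossed $k$ lines.

\begin{definition}
Corner $i$ is {\em $(k,\ell)$-open} if $g_i^+=i+1$ or $g_{i+1}^-=i+n$.
\end{definition}

The lines $L_{i+1}$ and $L_{i+n}$ are the $k$-th lines of the two bundles which form the grid of corner $i$.
Up to exchanging these bundles, openness therefore means that $H_\ell$ reaches $V_k$ before crossing $k$ lines of any other bundle.
Every transversal which visits the box bounded by $V_k$ and $H_\ell$ leaves it through this part of $H_\ell$.
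An open corner thus satisfies
\begin{equation}\label{eq:open}
\nu\bigl([0,k-1]\times[0,\ell-1]\bigr)\leq (n-2)k.
\end{equation}

\section{Corner freezing}
\label{sec:freezing}

\subsection{Main result}

\begin{theorem}\label{th:main}
For every $n\geq 3$ there is $\delta>0$ such that the following holds for $N$ large enough.
Consider a uniform tiling of a zonogon $(a_1,\ldots,a_n)$ with $a_i\geq N$ for all $i$.
With probability at least $1-\exp(-\delta N^{3/4})$:
\begin{enumerate}
\item any $n-1$ consecutive corners include a $\delta N$-frozen one, so that at least three corners are $\delta N$-frozen;
\item if moreover $n\in\{4,5\}$ and $a_i\leq AN$ for all $i$, then at least four corners are $\delta N$-frozen.
\end{enumerate}
In the first statement, $\delta$ and the threshold on $N$ depend only on $n$.
In the second one, they also depend on the constant $A$.
\end{theorem}

The number $n-1$ cannot be lowered.
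Indeed, keep $a_2=\cdots=a_n=N$ and let $a_1$ tend to infinity.
A tiling amounts to an arrangement of the bundles $2,\ldots,n$, together with a labelling of its $K$ crossings by $\{0,\ldots,a_1\}$ which is monotone along each line and locates them with respect to bundle $1$ \cite{dmb1}.
There are $\Theta(a_1^K)$ tilings, of which $O(a_1^{K-1})$ use the label $0$ or $a_1$.
In all the other tilings, none of the corners $2,\ldots,n-1$ is even $1$-frozen.

The next three subsections show that open corners are frozen with high probability.
The following lemma provides the open corners.

\begin{lemma}\label{lem:open}
In every tiling, any $n-1$ consecutive corners include a $(k,\ell)$-open one.
If none of the $n-2$ corners $i$ with $j-n<i<j-1$ is open, then $g_i^+=j$ for each of them.
\end{lemma}

\begin{proof}
Let $M$ be a line followed from $S_i$, and let $i<p<q<i+n$.
We first observe:
\begin{quote}
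$(*)$ if $M$ meets $L_p$ before $L_q$, then $L_p$ and $L_q$ cross on the side of $M$ which contains corner $i-1$.
\end{quote}
Indeed, the boundary of this side runs along $M$ and then through $S_{p+n}$ and $S_{q+n}$, in this order.
The ends of the two arcs thus alternate on it.

We claim that $g_i^-\geq g_i^+$.
Otherwise, let $p=g_i^-<q=g_i^+$.
The lines $L_p$ and $L_q$ are met in opposite orders by $M_i^-$ and $M_i^+$, so they cross in the strip between these two lines.
By $(*)$, they also cross on the other side of $M_i^-$, which is impossible.

We next claim that $g_i^+\geq g_{i+1}^-$ if corner $i$ is not open.
Otherwise, let $p=g_i^+<q=g_{i+1}^-$.
We have $i+1<p<q<i+n$, so $L_p$ and $L_q$ are transversals for this corner.
The line $M_i^+$ meets $L_p$ before $L_{i+1}$, hence before $M_{i+1}^-$.
Similarly, $M_{i+1}^-$ meets $L_q$ before $L_{i+n}$, hence before $M_i^+$.
Both $L_p$ and $L_q$ thus run through the region that $M_i^+$ and $M_{i+1}^-$ cut off at corner $i$.
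They are met in opposite orders by these two lines, so they cross in this region.
Again, $(*)$ gives a second crossing on the other side of $M_i^+$.

Assume now that the corners $j-n+1,\ldots,j-2$ are not open.
The two claims give
$$
j\geq g_{j-n+1}^+\geq g_{j-n+2}^-\geq g_{j-n+2}^+\geq\cdots\geq g_{j-1}^-\geq j,
$$
which proves the second assertion.
If corner $j-1$ were not open either, we would get $g_j^-\leq j$, whereas $g_j^->j$ by definition.
\end{proof}

\subsection{Long boxes}

We first show that, when a long box is visited by $O(k)$ transversals, only a small fraction of them come close to the corner.

\begin{lemma}\label{lem:long}
For every $\alpha\in(0,1)$ there is an integer $\Lambda=\Lambda(n,\alpha)\geq 2$ such that, for any $k=2r$ with $\Lambda k\leq N$ and any corner,
$$
\PP\Bigl(\nu\bigl([0,k-1]\times[0,\Lambda k-1]\bigr)\leq (n-2)k\ \text{ and }\ \nu\bigl([0,r-1]^2\bigr)>\alpha k\Bigr)\leq e^{-k^2}.
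$$
\end{lemma}

\begin{proof}
Set $K=n^2k^2$ and $R=\lceil 4n^2/\alpha\rceil$.
Let $q$ be a large integer, to be fixed at the end, and set $h=qnk+1$ and $\Lambda=1+2Rqn$, so that $r+Rh\leq\Lambda k$.
Condition on the outside of the long box, assuming that at most $(n-2)k$ transversals visit it.

These transversals enter through the right side of the box and leave through its top.
Extend them backwards, without crossings, down along the right side.
Together with $V_1,\ldots,V_{k-1}$, they form $w\leq nk$ wires, and each row of cells gives a slice.
Fillings then correspond bijectively to the sliced diagrams $(c_0,\ldots,c_{\Lambda k-1})$ such that
\begin{enumerate}
\item prescribed pairs of wires cross once, and the other pairs do not cross;
\item a transversal which enters in row $y$ has no crossing before $c_y$.
\end{enumerate}
Each of these diagrams has at most $K$ crossings.

Call a filling {\em bad} if $\nu([0,r-1]^2)>\alpha k$.
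A transversal which visits this square crosses $V_r,\ldots,V_{k-1}$ within the first $r$ slices.
In a bad filling, these slices thus contain at least $\alpha k^2/2$ crossings.
Split the next $Rh$ slices into $R$ blocks of $h$ consecutive slices, and select the first block with at most $K'=\lfloor\alpha k^2/4\rfloor$ crossings.
Such a block exists by the choice of $R$.
Now form a new sliced diagram, made successively of
\begin{itemize}
\item $r$ empty slices;
\item any $h-1$ slices in which the same pairs of wires cross as in $c_0,\ldots,c_{r-1}$, each pair once;
\item the old slices lying after $c_{r-1}$ and before the selected block;
\item the selected block, merged into a single slice;
\item the old slices lying after the selected block.
\end{itemize}
The number of slices is unchanged and no crossing moves to an earlier slice.
The result is therefore a filling.

Let us count the choices in the second item.
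The odd-even transposition sort \cite[Section~5.3.4]{knuth} realizes any permutation of $w$ wires in $w$ rounds of disjoint adjacent transpositions, with no pair crossing twice.
Give $q$ consecutive slices to each round, and put each crossing in any slice of its round.
This yields at least $q^{\alpha k^2/2}$ different choices.

Conversely, the bad filling and the choice made are recovered from the new filling once we know the index of the selected block, the old first $r$ slices, and the old selected block.
We bound these data with Lemma~\ref{lem:count}.
Since $wr\leq K$, there are at most $16^K$ possibilities for the first $r$ slices.
Since $wh\leq 2qK$, the number of possibilities for the block is at most
$$
4^{K'}\binom{wh+K'}{K'}\leq 4^{K'}q^{K'}(1+1/q)^{wh+K'}\leq 4^Ke^{3K}q^{\alpha k^2/4}.
$$
By double counting, the proportion of bad fillings is at most $Re^{8n^2k^2}q^{-\alpha k^2/4}$.
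This is at most $e^{-k^2}$ if $q$ is large enough in terms of $n$ and $\alpha$.
\end{proof}

\subsection{Sparse boxes}

When there are few transversals in a box, they behave almost like independent lattice paths.
The next lemma quantifies this.

\begin{lemma}\label{lem:sparse}
There is an absolute constant $C$ with the following property.
Fix the outside of a box whose width and height add up to at most $h$ cells, and assume that at most $t$ transversals visit it, where $1\leq t\leq h$.
Let $\QQ$ be the law under which they follow independent uniform lattice paths between their first and last cells in the box.
Then, for any set $E$ of tuples of paths,
$$
\PP(\text{the paths in the box form a tuple of }E\mid\text{outside})\leq\exp\bigl(Ct^{4/3}h^{2/3}\bigr)\,\QQ(E).
$$
\end{lemma}

\begin{proof}
Say that the $i$-th transversal makes $p_i$ left steps and $q_i$ up steps in the box, and let $Z=\prod_i\binom{p_i+q_i}{p_i}$ be the number of tuples.
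Write $B=t^{4/3}h^{2/3}$.
It suffices to show that each tuple comes from at most $e^{O(B)}$ fillings, and that there are at least $Ze^{-O(B)}$ fillings.

{\em Fillings with a given tuple.}
Extend the arcs of the transversals along the outside of the box, without new crossings, backwards to its lower right corner and forwards to its upper left corner.
They form a sliced diagram, with one slice for each diagonal of cells on which $y-x$ is constant.
This diagram and the tuple determine the filling.
There are at most $t$ wires, $h$ slices and $t^2$ crossings.
By Lemma~\ref{lem:count}, the number of diagrams is at most $(8eh/t)^{t^2}=e^{O(B)}$.

{\em From tuples to fillings.}
The {\em load} of a tuple records how many of its paths use each step between two adjacent cells.
We claim that the load of any tuple is also that of a filling.
Draw the cells as unit squares, and draw the paths in general position, straight within each cell and with the prescribed ends on the boundary of the box.
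The real coordinate $y-x$ increases along each arc.
If two arcs cross twice, exchange their parts between two crossings and pull them apart at these two points.
This preserves the ends, the load and the monotonicity, and it lowers the number of crossings.
The process therefore stops at a filling.
It remains to find $Ze^{-O(B)}$ different loads.

{\em Counting loads.}
Let $D=\lceil\sqrt{th}\,\rceil\leq h$.
If $\min(p_i,q_i)<D$, fix the $i$-th path arbitrarily; in this case $\binom{p_i+q_i}{p_i}\leq(eh/D)^D$.
Otherwise, choose an offset $u_i\in\{0,\ldots,D\}$.
Let the path start with $u_i$ left steps and $D-u_i$ up steps, and end with $D-u_i$ left steps and $u_i$ up steps.
Its middle part, called its {\em core}, is free.
The number of cores is
$$
\binom{p_i+q_i-2D}{p_i-D}\geq\binom{p_i+q_i}{p_i}\frac{D!^2}{h^{2D}}\geq\binom{p_i+q_i}{p_i}\Bigl(\frac{D}{eh}\Bigr)^{2D}.
$$

Call a step of a core {\em ambiguous} if it starts from a cell visited by another core.
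Choose all the offsets and all the step sequences of the cores uniformly and independently.
Changing $u_i$ translates the $i$-th core along the diagonals.
Two given cores thus share a cell on a given diagonal with probability at most $1/D$, and the expected number of ambiguous steps is at most $t^2h/D$.
We can therefore fix the offsets so that at least half of the tuples of cores have at most $2t^2h/D$ ambiguous steps.

The offsets being fixed, the load of a tuple determines the load of its cores.
From it we can rebuild the cores diagonal after diagonal, using one extra bit for each ambiguous step.
The number of different loads is thus at least
$$
\frac Z2\Bigl(\frac{D}{eh}\Bigr)^{2tD}2^{-2t^2h/D}.
$$
Both $tD\log(eh/D)$ and $t^2h/D$ are $O\bigl(t^{3/2}h^{1/2}\log(eh/t)\bigr)=O(B)$, which completes the proof.
\end{proof}

\subsection{Shrinking triangles}

Let $T_r$ be the set of cells $(x,y)$ such that $x+y<r$.
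We show that shrinking a sparse triangle slightly removes half of its transversals.

\begin{lemma}\label{lem:half}
There is an absolute constant $\eta\in(0,1)$ such that the following holds for every large enough integer $r\leq N$.
Let $t$ be an integer with $1\leq t\leq\eta r$, and let $\Delta=\lceil r(t/r)^{1/20}\rceil$.
Then
$$
\PP\bigl(\nu(T_r)\leq t\ \text{ and }\ \nu(T_{r-7\Delta})>t/2\bigr)\leq r^2\exp(-r^{3/4}/8).
$$
\end{lemma}

\begin{proof}
Parametrize the path of a transversal by $s=y-x$, and set $z(s)=x+y$.
The increments of $z$ are $\pm1$, and $z(s)\geq|s|$.
A {\em window} is a box $[i\Delta,(i+3)\Delta)\times[j\Delta,(j+3)\Delta)$ included in $T_r$, where $i,j\geq 0$ are integers.
There are at most $(r/\Delta)^2$ windows.
A path is {\em bent} in a window if, for some $s$, it stays in this window between times $s-\Delta$ and $s+\Delta$ and satisfies
\begin{equation}\label{eq:bent}
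z(s-\Delta)+z(s+\Delta)-2z(s)\geq 2\Delta^3/r^2.
\end{equation}

A transversal which visits $T_{r-7\Delta}$ is bent in some window.
To see this, let $s$ minimize $z(s)-\Delta s^2/r^2$ over the integers of $[-r,r]$.
The minimum is less than $r-7\Delta$, so $|s|\leq z(s)<r-6\Delta$.
Comparing with the values at $s\pm\Delta$ gives (\ref{eq:bent}).
Let $x_0$ and $y_0$ be the smallest coordinates reached between times $s-\Delta$ and $s+\Delta$.
This part of the path lies in the box with $i=\lfloor x_0/\Delta\rfloor$ and $j=\lfloor y_0/\Delta\rfloor$, which is included in $T_r$ because $x_0+y_0<r-6\Delta$.

Set $\tau=t\Delta^2/(2r^2)$ and $u=\lfloor\tau\rfloor+1$.
The event of the lemma implies that some window is visited by at most $t$ transversals, of which at least $u$ are bent in it.
Fix a window and its outside, with at most $t$ visiting transversals, and consider the law $\QQ$ of Lemma~\ref{lem:sparse}.

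Under $\QQ$, the increments of a path come in uniformly random order.
The left-hand side of (\ref{eq:bent}) is the difference of two sums of $\Delta$ increments, and these two sums have the same mean.
Hoeffding's inequality for sampling without replacement \cite{hoeffding} bounds by $\exp(-\theta^2/(2\Delta))$ the probability that such a sum deviates from its mean by at least $\theta$ in a given direction.
Take $\theta=\Delta^3/r^2$ and sum over at most $6\Delta$ values of $s$.
A given path is then bent with probability at most $12\Delta e^{-\gamma}$, where
$$
\gamma=\frac{\Delta^5}{2r^4}\geq\frac{r^{3/4}}{2}.
$$
By independence, the probability under $\QQ$ that $u$ paths are bent is at most $(12t\Delta e^{-\gamma})^u$.
Since $t\leq\Delta\leq r$, this is at most $e^{-\gamma u/2}$ for large $r$.

We apply Lemma~\ref{lem:sparse} with $h=6\Delta$.
Its exponent satisfies
$$
\frac{Ct^{4/3}(6\Delta)^{2/3}}{\gamma\tau/4}
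=16\cdot 6^{2/3}C\Bigl(\frac tr\Bigr)^{1/3}\Bigl(\frac r\Delta\Bigr)^{19/3}
\leq 16\cdot 6^{2/3}C\Bigl(\frac tr\Bigr)^{1/60},
$$
and the last term is at most $1$ if $\eta$ is small enough.
As $u\geq\max(1,\tau)$, the conditional probability that $u$ transversals are bent in the window is at most $e^{-\gamma u/4}\leq\exp(-r^{3/4}/8)$.
A union bound over the windows concludes.
\end{proof}

The losses $7\Delta$ are summable when $t$ decreases geometrically.
This is what keeps the frozen region macroscopic.

\begin{lemma}\label{lem:frozen}
There are $c>0$ and an integer $\Lambda\geq 2$, depending only on $n$, such that the following holds for every large enough multiple $k$ of $8$ with $2\Lambda k\leq N$.
With probability at least $1-\exp(-ck^{3/4})$, every $(k,\Lambda k)$-open corner is $k/8$-frozen.
\end{lemma}

\begin{proof}
Choose $\alpha>0$ such that $4\alpha\leq\eta$ and $420(2\alpha)^{1/20}\leq 1/2$, and take $\Lambda$ from Lemma~\ref{lem:long}.
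Let $r_0=k/2$ and $t_0=\lfloor\alpha k\rfloor$.
As long as $t_j\geq1$, set
$$
\Delta_j=\bigl\lceil r_j^{19/20}t_j^{1/20}\bigr\rceil,\qquad r_{j+1}=r_j-7\Delta_j,\qquad t_{j+1}=\lfloor t_j/2\rfloor.
$$
By induction, $\Delta_j\leq 2r_0(2\alpha)^{1/20}2^{-j/20}$ and $r_j\geq r_0/2$, because $\sum_{j\geq0}2^{-j/20}<30$.
In particular $t_j\leq\eta r_j$.
We reach $t_J=0$ after $J=O(\log k)$ steps.

Fix a corner and one of the two ways of naming its bundles $V$ and $H$.
Exclude the event of Lemma~\ref{lem:long}, as well as the events of Lemma~\ref{lem:half} for the pairs $(r_j,t_j)$ with $j<J$.
If (\ref{eq:open}) holds, then $\nu(T_{r_0})\leq t_0$, since $T_{r_0}\subset[0,r_0-1]^2$.
It follows that $\nu(T_{r_j})\leq t_j$ for all $j\leq J$.
No transversal thus visits $T_{k/4}$, which contains $[0,k/8-1]^2$.
Over all corners and namings, the excluded events have total probability at most
$$
4n\Bigl(e^{-k^2}+Jk^2\exp\bigl(-(k/4)^{3/4}/8\bigr)\Bigr),
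$$
which gives the claimed bound.
\end{proof}

Lemmas~\ref{lem:open} and~\ref{lem:frozen}, with $k=8\lfloor N/(16\Lambda)\rfloor$, yield the first statement of Theorem~\ref{th:main}.
At least three corners are open, since two open corners would leave a run of at least $n-1$ other ones.

\subsection{Octagons and decagons}

We now assume that $n\in\{4,5\}$ and $N\leq a_i\leq AN$ for all $i$.
If only three corners are open, then one line closely follows the boundary.
We show that this is unlikely by moving this line to a frozen corner.

Keep $k=8\lfloor N/(16\Lambda)\rfloor$ and let $d=k/8$.
Consider also a finer scale $k'=8\lfloor\varepsilon N\rfloor\leq k$, where $\varepsilon>0$ is small in terms of $n$ and $A$, and let $\ell'=\Lambda k'$.

\begin{lemma}\label{lem:move}
Fix an index $j$ and a corner which lies neither on $S_j$ nor on $S_{j+n}$.
The probability that this corner is $d$-frozen, while no corner $i$ with $j-n<i<j-1$ is $(k',\ell')$-open, is at most $2^{-d/2}$.
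\end{lemma}

\begin{proof}
Consider such a tiling, and use the notation of Section~\ref{sec:corners} with parameters $(k',\ell')$.
Let $P$ be the first line along $S_j$, followed from $S_{j-n}$.
Its {\em word} lists the bundles $i$, with $j-n<i<j$, of the lines that it successively crosses.

Let $j-n<i<j-1$.
By Lemma~\ref{lem:open} we have $g_i^+=j$.
The line $M_i^+$ thus meets $P$ before $L_{i+1}$, hence before $M_{i+1}^-$.
The point $P\cap M_i^+$ is then on the same side of $M_{i+1}^-$ as $S_i$, and so is $S_{j-n}$.
Therefore $P$ crosses $M_i^+$ before $M_{i+1}^-$.

Erase from the word of $P$ the first $\ell'-1$ and the last $\ell'-1$ occurrences of each letter.
By the above, what remains is sorted, and thus does not depend on the tiling.
With $m=2(n-1)(\ell'-1)\leq 16n\Lambda\varepsilon N$, the number of possible words is at most $(en^2AN/m)^m$.
This is at most $2^{d/2}$ for $\varepsilon$ small and $N$ large.

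Delete $P$ by contracting its tiles to a path of edges.
We get a tiling of the zonogon in which $a_j$ is lowered by one.
The path starts from a fixed boundary vertex and is determined by the word of $P$, so the smaller tiling and this word determine the original tiling.

The given corner is still $d$-frozen.
Consider the part of the boundary between $S_j$ and $S_{j+n}$ which contains this corner.
Replace its $2d$ edges along the frozen parallelogram by any shortest path of edges in this parallelogram with the same ends.
Opening the resulting path into a strip of rhombi adds an extreme line to bundle $j$.
This gives $\binom{2d}{d}\geq 2^d$ different tilings of the original zonogon, and deleting the new line from any of them gives back the smaller tiling.

Each tiling satisfying the hypothesis thus has at least $2^d$ images, and each image comes from at most $2^{d/2}$ such tilings.
\end{proof}

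We can now prove the second statement of Theorem~\ref{th:main}.
Assume that the conclusion of Lemma~\ref{lem:frozen} holds for both $k$ and $k'$, and that at most three corners are $k'/8$-frozen.
At least three corners are open at each scale, so the same three corners are open at both scales, and they are $d$-frozen.

The other $2n-3$ corners form at most three runs.
Since $2n-3>3(n-3)$ for $n\leq5$, one of these runs contains $n-2$ corners, say those with $j-n<i<j-1$.
The three open corners cannot all lie on $S_j\cup S_{j+n}$.
Indeed, the fourth corner of these two sides would then belong to a run of $n-1$ corners which are not open, contradicting Lemma~\ref{lem:open}.
One of the at most $(2n)^2$ events of Lemma~\ref{lem:move} therefore occurs.
The probability that fewer than four corners are $k'/8$-frozen is thus at most
$$
\exp(-ck^{3/4})+\exp\bigl(-c(k')^{3/4}\bigr)+4n^22^{-d/2}.
$$
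Since $k$, $k'$ and $d$ are of order $N$, this completes the proof of Theorem~\ref{th:main}.

By symmetry, each corner of a regular octagon is macroscopically frozen with probability at least $1/2-o(1)$.
Whether this probability tends to $1$ remains open.

\end{document}
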